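\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rank}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\title{The Jordan form of an asymmetric annihilation process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ayyer and Strehl computed the eigenvalues of the asymmetric annihilation
process on $L$ sites. They left open a conjecture of Ayyer and Mallick that
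its Markov matrix has exactly $2L$ eigenvectors. We determine the Jordan
normal form of this matrix for all complex values of the rates, and do the
same for an extension with site-dependent rates, backward jumps and pair
creation. For generic boundary rates the conjecture holds if $L\le4$ and fails
if $L\ge5$, the number of eigenvectors being asymptotic to
$\sqrt{24/\pi}\,2^LL^{-3/2}$. For the $(2^L+L)$-parameter model of Ayyer and
Strehl we find the least possible number of eigenvectors. As an application we
prove Ayyer's conjectured formula for the partition function of the disordered
asymmetric Glauber model.

\medskip\noindent\textbf{R\'esum\'e.}
Nous d\'eterminons la forme de Jordan de la matrice de Markov du processus
d'annihilation asym\'etrique, pour toutes les valeurs complexes des taux, y
compris lorsque ceux-ci d\'ependent du site. La conjecture d'Ayyer et Mallick
sur le nombre de vecteurs propres est fausse \`a partir de cinq sites. Nous
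obtenons aussi une borne optimale pour le mod\`ele g\'en\'eral d'Ayyer et
Strehl, et d\'emontrons une conjecture d'Ayyer sur la fonction de partition
d'un mod\`ele de Glauber d\'esordonn\'e.
\end{abstract}

\section{Introduction}\label{sec:intro}

Particle systems on a finite chain with open ends have been a steady source of
problems in algebraic combinatorics. The best known is the totally asymmetric
exclusion process, whose steady state was found in \cite{DEHP} and later
explained by lattice paths and tableaux \cite{ds,cw}. Ayyer and Mallick
\cite{am} studied a relative in which a particle that jumps onto an occupied
site annihilates with the occupant. They found a product formula for its
partition function and made two conjectures about its Markov matrix $M_L$. The
first gives the characteristic polynomial, which has only $2L$ distinct roots
although its degree is $2^L$. The second says that each of these roots has a
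single eigenvector.

The first conjecture was proved by Ayyer and Strehl \cite{as}, who
triangularized a much more general matrix $M_L(\bs\alpha,\bs\beta)$ by a
Hadamard transform. Strehl \cite{st} went on to obtain eigenvalues and
partition functions for a fully parametrized version of the process. Ayyer
\cite{ay} found the eigenvalues of a disordered Glauber model by the same
transform, and conjectured its partition function. A triangular form does not
give the sizes of the Jordan blocks, and to our knowledge both the eigenvector
conjecture and Ayyer's conjecture have remained open.

Our main result, Theorem~\ref{thm:main}, gives the Jordan form of a
$(2L+1)$-parameter family that contains the models of \cite{am} and \cite{ay}.
It holds at every complex value of the parameters. It attaches a power of a
variable $q$ to each eigenvalue of \cite{as}, and the block sizes are read off
from these powers.

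Several of the tools are known. That Glauber dynamics and annihilating walks
are free fermion systems goes back to Felderhof \cite{fe} and Lushnikov
\cite{lu}. It is noted for the present model in \cite{am}, and auxiliary sites
are a standard device for open ends; see for instance \cite{cr}. The Jordan
blocks that one Jordan block induces on an exterior power are counted by
Gaussian binomial coefficients. For quadratic fermionic operators this was
conjectured by Prosen \cite{pr} and proved by Kitahama, Yoshida, Toyota and
Katsura \cite{kytk}. The underlying use of $\mathfrak{sl}_2$ is familiar from
work of Stanley \cite{sta} and Proctor \cite{pro}; see also Reihani \cite{re}.
What we add is the reduction of the annihilation process to this setting and
an exact account of the annihilation terms. These terms do change the Jordan
form at special rates, and their effect is controlled by one explicit
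polynomial.

The paper is arranged as follows. Sec.~\ref{sec:mod} defines the process and
its extensions. Sec.~\ref{sec:alg} recalls the triangular form and the two
open conjectures. In Sec.~\ref{sec:jordan} we compute the Jordan form. In
Sec.~\ref{sec:gen} we turn to the full model of \cite{as}, for which we prove
a sharp bound and exhibit an obstruction to a general formula. The concluding
section proves Ayyer's conjecture.

\section{The model}\label{sec:mod}

A configuration is a bit vector $\bs b=b_1\ldots b_L\in\B^L$, where
$\B=\{0,1\}$ and a $1$ marks a particle. The process, in the case treated in
\cite{am,as}, has three kinds of moves.
\begin{itemize}
\item In the bulk, $10\to01$ and $11\to00$, each with rate $1$.
\item At the first site, $0\to1$ and $1\to0$, each with rate $\alpha$.
\item At the last site, $1\to0$ with rate $\beta$.
\end{itemize}
The Markov matrix $M_L$ has the rate of $\bs b\to\bs c$ in row $\bs c$ and
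column $\bs b$, and its columns sum to zero. A matrix is similar to its
transpose. We therefore specify each matrix below by the action $\cL$ of its
transpose on functions $f:\B^L\to\C$. By the number of eigenvectors we always
mean the maximal number of linearly independent ones, which is the number of
Jordan blocks.

Let $\phi$ complement the first bit. Let $\psi_j$ complement bits $j$ and
$j+1$ if $j<L$, and let $\psi_L$ complement the last bit. Addition modulo $2$
is written $\oplus$.

\begin{defn}[\cite{as}]
For $\bs\alpha=(\alpha_{\bs c})_{\bs c\in\B^L}$ and
$\bs\beta=(\beta_1,\ldots,\beta_L)$, the \emph{generalized model}
$M_L(\bs\alpha,\bs\beta)$ is given by
\[
(\cL f)(\bs b)=\sum_{\bs c\in\B^L}\alpha_{\bs c}\,f(\bs b\oplus\bs c)
+\sum_{j=1}^L\beta_jb_j\bigl(f(\psi_j\bs b)-f(\bs b)\bigr).
\]
\end{defn}

\begin{defn}
For complex numbers $\alpha$, $\beta_1,\ldots,\beta_L$ and
$\gamma_1,\ldots,\gamma_L$, the \emph{local model} $M_L^{\rm loc}$ is the
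specialization of $M_L(\bs\alpha,\bs\beta)$ given by
\[
(\cL f)(\bs b)=\alpha\bigl(f(\phi\bs b)-f(\bs b)\bigr)
+\sum_{j=1}^L(\gamma_j+\beta_jb_j)\bigl(f(\psi_j\bs b)-f(\bs b)\bigr).
\]
We put $r_0=2\alpha$ and $r_j=\beta_j+2\gamma_j$ for $1\le j\le L$.
\end{defn}

Thus on the bond $(j,j+1)$ the moves $10\to01$ and $11\to00$ have rate
$\beta_j+\gamma_j$, and their reverses have rate $\gamma_j$. Two special cases
matter here. Taking $\bs\gamma=0$ and $\bs\beta=(1,\ldots,1,\beta)$ gives
$M_L$. Taking $\alpha=0$ gives the disordered Glauber model of \cite{ay},
whose spins are the partial sums $b_1+\cdots+b_j$ modulo $2$. The two rates
called $\alpha_j$ and $\beta_j$ there are our $\beta_j+\gamma_j$ and
$\gamma_j$, so their sum is $r_j$.

\section{Algebraic properties of the model}\label{sec:alg}

We first restate the result of \cite{as} in the disorder variables of
\cite{am},
\[
\xi_0=1,\qquad \xi_j(\bs b)=(-1)^{b_1+\cdots+b_j}\quad(1\le j\le L).
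\]
Let $\mathcal E$ be the family of subsets of $\{0,1,\ldots,L\}$ of even
cardinality. For $S\in\mathcal E$ put $\xi_S=\prod_{j\in S}\xi_j$. Since
$S\mapsto S\setminus\{0\}$ is a bijection onto the subsets of
$\{1,\ldots,L\}$, the $\xi_S$ are the $2^L$ characters of the group $\B^L$.
In particular they form a basis. We write $r(S)=\sum_{j\in S}r_j$, and
similarly for other sequences. The \emph{height} of $S$ is
$h(S)=\sum_{j\in S}j$.

\begin{lem}[after \cite{as}]\label{lem:tri}
In the generalized model
\begin{equation}\label{eq:tri}
\cL\,\xi_S=d_S\,\xi_S+\sum_{j\in S\setminus\{0\}}\beta_j\,
\xi_{S\triangle\{j-1,j\}},\qquad
d_S=\sum_{\bs c}\alpha_{\bs c}\,\xi_S(\bs c)-\sum_{j\in S\setminus\{0\}}\beta_j .
\end{equation}
In the local model $d_S=-r(S)$.
\end{lem}

\begin{proof}
We have $\xi_S(\bs b\oplus\bs c)=\xi_S(\bs b)\xi_S(\bs c)$. The map $\psi_j$
changes the sign of $\xi_j$ and fixes every other $\xi_i$. So the term with
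$\beta_j$ vanishes if $j\notin S$, and otherwise equals
$-2\beta_jb_j\xi_S=\beta_j(\xi_{j-1}\xi_j-1)\xi_S$. This gives \eqref{eq:tri}.
The map $\phi$ changes the signs of $\xi_1,\ldots,\xi_L$, so it changes the
sign of $\xi_S$ exactly when $0\in S$. This gives the last claim.
\end{proof}

Passing from $S$ to $S\triangle\{j-1,j\}$ lowers the height by $1$ if
$j-1\notin S$, and by $2j-1$ otherwise. Hence $\cL$ is triangular and the
$d_S$ are its eigenvalues, which is the main theorem of \cite{as}. For $M_L$
with generic $\alpha$ and $\beta$ they take $2L$ distinct values.

\begin{conj}[\cite{am}; see also \cite{as}]\label{conj:am}
Every eigenvalue of $M_L$ has just one eigenvector, so that there are $2L$ in
all.
\end{conj}

When the rates are indeterminates, the \emph{partition function} is the least
common denominator of the stationary probabilities. It is defined up to a
constant factor.

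\begin{conj}[\cite{ay}]\label{conj:ay}
The partition function of the local model with $\alpha=0$ is
$\prod_{j=1}^Lr_j\prod_{1\le i<j\le L}(r_i+r_j)$.
\end{conj}

We shall record Jordan forms by a generating function. Put
$[\ell]=q^{\ell-1}+q^{\ell-3}+\cdots+q^{1-\ell}$ and $[0]=0$.

\begin{defn}
The \emph{Jordan character} of a matrix $M$ is the formal sum
$\chi(M)=\sum t^{\mu}[\ell]$ over its Jordan blocks, where $\mu\in\C$ is the
eigenvalue of the block and $\ell$ is its size.
\end{defn}

The character determines the Jordan form. The number of blocks of size $\ell$
at $\mu$ is the coefficient of $t^\mu q^{\ell-1}$ minus that of
$t^\mu q^{\ell+1}$. The number of eigenvectors at $\mu$ is the coefficient of
$t^\mu q^0$ plus that of $t^\mu q^1$. Setting $q=1$ leaves the eigenvalues
with their multiplicities. We use the symmetric Gaussian coefficients, defined
by
\begin{equation}\label{eq:gauss}
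\prod_{i=1}^n\bigl(1+x\,q^{n+1-2i}\bigr)=\sum_{k=0}^n\gauss nk x^k .
\end{equation}

\section{Jordan form of the Markov matrices}\label{sec:jordan}

We begin with the answer for the original process. It will follow from
Theorem~\ref{thm:main}, which also covers the excluded values of $\alpha$ and
$\beta$. Let $\nu_n$ be the sum of the coefficients of $q^0$ and $q^1$ in
$\sum_k\gauss nk$.

\begin{thm}\label{thm:orig}
If $4\alpha^2$, $\beta^2$ and $1$ are distinct, then
\[
\chi(M_L)=\bigl(1+t^{-2\alpha-\beta}\bigr)\sum_{k\ \rm even}t^{-k}\gauss{L-1}{k}
+\bigl(t^{-2\alpha}+t^{-\beta}\bigr)\sum_{k\ \rm odd}t^{-k}\gauss{L-1}{k}.
\]
Hence $M_L$ has $2\nu_{L-1}$ eigenvectors, and its largest Jordan block has
size $\lfloor(L-1)^2/4\rfloor+1$. The number of eigenvectors equals $2L$ for
$L\le4$ and exceeds $2L$ for every $L\ge5$.
\end{thm}

So the Jordan form is obtained from the characteristic polynomial by replacing
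each binomial multiplicity with the corresponding Gaussian coefficient. The
first values are
\[
\begin{array}{c|cccccccccc}
L&1&2&3&4&5&6&7&8&9&10\\\hline
2\nu_{L-1}&2&4&6&8&12&16&26&40&64&104
\end{array}
\]
The numbers $\nu_n$ occur as ranks of $K$-groups in the work of Reihani
\cite{re}, who proved that $\nu_n\sim\sqrt{24/\pi}\,2^nn^{-3/2}$. Therefore
$2\nu_{L-1}\sim\sqrt{24/\pi}\,2^LL^{-3/2}$.

The first failure comes from $\gauss42=[5]+[1]$, and it can be checked by
hand. Let $L\ge5$ and let $\alpha,\beta$ be arbitrary. Write $K=\cL+2$ and
$\xi_{ij}=\xi_i\xi_j$. By Lemma~\ref{lem:tri},
\begin{gather*}
K\xi_{14}=\xi_{04}+\xi_{13},\quad K\xi_{23}=\xi_{13}+1,\quad
K\xi_{13}=\xi_{03}+\xi_{12},\quad K\xi_{12}=\xi_{02}+1,\\
K\xi_{0j}=(1-2\alpha)\xi_{0j}+\xi_{0,j-1}\quad(1\le j\le4),\qquad K1=2 .
\end{gather*}
Thus $K$ maps the span of these nine functions into the span of the seven
other than $\xi_{14}$ and $\xi_{23}$. So the eigenvalue $-2$ has at least two
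eigenvectors, and no choice of $\alpha$ and $\beta$ rescues
Conjecture~\ref{conj:am}.

\medskip
We now consider the local model with arbitrary complex parameters, and set
$\beta_0=\beta_{L+1}=0$. Let $\C_+$ be the set of complex numbers that have
positive real part or lie on the positive imaginary axis.

\begin{defn}\label{def:class}
A \emph{segment} is a maximal interval
$I=\{a,\ldots,a+n\}\subseteq\{0,\ldots,L\}$ with
$\beta_{a+1},\ldots,\beta_{a+n}\ne0$. It carries the odd polynomial
\[
w_I(z)=2z\sum_{j=a}^{a+n-1}\ \prod_{i=a}^{j-1}\frac{r_i^2-z^2}{\beta_{i+1}^2}.
\]
A \emph{class} is a nonempty set $C=\{j\in I: r_j=\pm\rho\}$, where $I$ is a
segment and $\rho\in\C_+\cup\{0\}$. Put $m=|C|$ and
$m_\pm=\#\{j\in I:r_j=\pm\rho\}$, the signs being taken separately, and
\[
s=\min\bigl(m_+,\,m_-,\,\ord_\rho w_I\bigr).
\]
Here $\ord_\rho$ is the order of vanishing at $\rho$, which is infinite for
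the zero polynomial.
\end{defn}

If $\rho=0$ then $m_+=m_-=m$, and since $w_I$ is odd, either $s$ is odd or
$s=m$.

\begin{defn}\label{def:label}
To each class associate the following list of $m$ integers.
\begin{enumerate}
\item[(i)] If $\rho\ne0$, the exponents of $q$ in $[s]+[m-s]$, with
multiplicity.
\item[(ii)] If $\rho=0$ and $s$ is even, the exponents of $q$ in $[m]$.
\item[(iii)] If $\rho=0$ and $s$ is odd, the number $0$, the numbers
$2,4,\ldots,s-1$, and the numbers $2,4,\ldots,2m-s-1$.
\end{enumerate}
Distribute the list over the sites of the class in any order, and let $k_j$ be
the integer given to site $j$. Let $E=\{j:-r_j\in\C_+\}$. The \emph{label} of
site $j$ is $\kappa_j=-k_j$ if $j\in E$, and $\kappa_j=k_j$ otherwise.
\end{defn}

A class with one element always has label $0$. Our main result is the
following.

\begin{thm}\label{thm:main}
For all complex $\alpha$, $\beta_1,\ldots,\beta_L$ and
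$\gamma_1,\ldots,\gamma_L$,
\[
\chi\bigl(M_L^{\rm loc}\bigr)=q^{(\kappa_0+\cdots+\kappa_L)/2}
\sum_{S\in\mathcal E}t^{-r(S)}\,q^{-\kappa(S)} .
\]
\end{thm}

As an illustration take $M_2$ with $\alpha=1/2$ and $\beta=-1$, so that
$(r_0,r_1,r_2)=(1,1,-1)$. There is one class, with $\rho=1$ and $m=3$. Since
$w_I(z)=2z(2-z^2)$, we have $s=0$. Choosing $(k_0,k_1,k_2)=(2,0,-2)$ gives the
labels $(2,0,2)$ and the terms
\[
\begin{array}{c|cccc}
S&\emptyset&\{1,2\}&\{0,2\}&\{0,1\}\\\hline
\text{term}&q^2&1&q^{-2}&t^{-2}
\end{array}
\]
So there is a block of size $3$ at $0$ and a block of size $1$ at $-2$.

\medskip
To prepare for the proof we write $\cL$ in terms of fermions. Let
$\cF=\cF^+\oplus\cF^-$ be the exterior algebra on $e_0,\ldots,e_L$, split into
its even and odd parts. Let $e_S$ be the increasing wedge product of the $e_j$
with $j\in S$. Let $u_j$ be left multiplication by $e_j$, and let $v_j$ be the
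corresponding contraction. These $2L+2$ operators span a space $V$ with the
nondegenerate symmetric form $(x,y)=xy+yx$, for which
\[
(u_i,v_j)=\delta_{ij},\qquad (u_i,u_j)=(v_i,v_j)=0 .
\]
The span $V^-$ of the $v_j$ is a maximal isotropic subspace.

\begin{lem}\label{lem:ferm}
Under the identification $\xi_S\mapsto e_S$, the operator $\cL$ of the local
model is the restriction to $\cF^+$ of
\[
X=-\sum_{j=0}^Lr_j\,u_jv_j+\sum_{j=1}^L\beta_j\,(u_{j-1}-v_{j-1})\,v_j .
\]
The map $T:x\mapsto Xx-xX$ preserves $V$, and
\begin{equation}\label{eq:T}
Tv_j=r_jv_j-\beta_{j+1}v_{j+1},\qquad
Tu_j=-r_ju_j+\beta_j(u_{j-1}-v_{j-1})+\beta_{j+1}v_{j+1}.
\end{equation}
\end{lem}

\begin{proof}
If $j\notin S$ then $v_je_S=0$. If $j\in S$ and $p$ elements of $S$ are
smaller than $j$, then $v_je_S=(-1)^pe_{S\setminus\{j\}}$. When $j-1\notin S$,
the operator $u_{j-1}$ then inserts $j-1$ with the sign $(-1)^p$. When
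$j-1\in S$, the operator $-v_{j-1}$ removes it with the sign $(-1)^p$. In both
cases $(u_{j-1}-v_{j-1})v_je_S=e_{S\triangle\{j-1,j\}}$, which matches
\eqref{eq:tri}. Formula \eqref{eq:T} follows from
$[xy,x']=(y,x')\,x-(x,x')\,y$.
\end{proof}

For a segment $I$ let $V_I$ be the span of the $u_j$ and $v_j$ with $j\in I$.
By \eqref{eq:T}, $V$ is the orthogonal direct sum of the $T$-stable spaces
$V_I$. The next proposition is the key step.

\begin{prop}\label{prop:key}
Let $C\subseteq I$ be a class. If $\rho\ne0$, the Jordan blocks of $T|_{V_I}$
at each of $\rho$ and $-\rho$ have sizes $s$ and $m-s$. If $\rho=0$, the
Jordan blocks at $0$ have sizes $s$ and $2m-s$. Blocks of size $0$ are
omitted, and $T|_{V_I}$ has no eigenvalues other than the $\pm r_j$ with
$j\in I$.
\end{prop}

\begin{proof}
Shift the indices so that $I=\{0,\ldots,n\}$ and $\beta_0=\beta_{n+1}=0$.
Regard $V_I$ as a $\C[z]$-module with $z$ acting as $T$. Put
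\[
P_j=\prod_{i<j}(r_i+z),\qquad Q_j=\prod_{i<j}(r_i-z),\qquad
G_j=\beta_1\cdots\beta_j .
\]
The first equation in \eqref{eq:T} gives
\begin{equation}\label{eq:rel1}
v_j=\frac{Q_j}{G_j}\,v_0\quad(0\le j\le n),\qquad Q_{n+1}v_0=0 .
\end{equation}
The second reads
$(r_j+z)u_j-\beta_ju_{j-1}=\beta_{j+1}v_{j+1}-\beta_jv_{j-1}$. It shows that
$u_n$ and $v_0$ generate the module. Multiply it by $P_j/G_j$ and sum over
$0\le j\le n$. The left side telescopes, and by \eqref{eq:rel1} we get
\begin{equation}\label{eq:rel2}
\frac{P_{n+1}}{G_n}\,u_n
=\sum_{j=0}^{n-1}\frac{P_jQ_{j+1}-P_{j+1}Q_j}{G_j^2}\,v_0
=-2z\sum_{j=0}^{n-1}\frac{P_jQ_j}{G_j^2}\,v_0=-w_I\,v_0 .
\end{equation}
Thus $V_I$ is a quotient of the module with two generators and relation matrix
\[
\begin{bmatrix}Q_{n+1}&0\\G_nw_I&P_{n+1}\end{bmatrix}.
\]
That module has dimension $\deg(P_{n+1}Q_{n+1})=2n+2$, so it equals $V_I$. Its
invariant factors are $g=\gcd(P_{n+1},Q_{n+1},w_I)$ and $P_{n+1}Q_{n+1}/g$.
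Since $w_I$ is odd, $g$ vanishes to order $s$ at both $\rho$ and $-\rho$. The
product $P_{n+1}Q_{n+1}$ vanishes there to order $m$ if $\rho\ne0$, and to
order $2m$ if $\rho=0$.
\end{proof}

To pass from $V$ to $\cF^+$ we use four standard facts. The first two can be
found in \cite[Chs.~II, III]{ch} and the last two in \cite[Ch.~3]{cm}.
\begin{enumerate}
\item[(a)] The span of the commutators $[x,y]$ with $x,y\in V$ is a Lie
algebra, and its action on $V$ by commutators identifies it with $\so(V)$. We
write $\widehat A$ for the operator on $\cF$ that corresponds to
$A\in\so(V)$. It preserves $\cF^+$.
\item[(b)] The maximal isotropic subspaces of a nondegenerate space of even
dimension form two families. Two of them are in the same family exactly when
their intersection has even codimension in each. A maximal isotropic subspace
$\Lambda\subset V$ annihilates a unique line $\C\Omega\subset\cF$. This line
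lies in $\cF^+$ if $\Lambda$ is in the family of $V^-$, and in $\cF^-$
otherwise. If $y_0,\ldots,y_L$ is a basis of an isotropic complement of
$\Lambda$, the vectors $y_R\Omega=\bigl(\prod_{j\in R}y_j\bigr)\Omega$ for
$R\subseteq\{0,\ldots,L\}$ form a basis of $\cF$.
\item[(c)] (Jacobson--Morozov.) A nilpotent element $N$ of $\mathfrak{gl}_n$
or $\so_n$ belongs to a \emph{triple} $(N,H,N')$ in the same algebra, meaning
that $[H,N]=2N$, $[H,N']=-2N'$ and $[N,N']=H$. For $N=0$ we take the zero
triple.
\item[(d)] If a triple acts on a finite-dimensional space, then $N$ is
nilpotent, $H$ is diagonalizable, and the trace of $q^H$ is the sum of
$[\ell]$ over the sizes $\ell$ of the Jordan blocks of $N$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $u_jv_j=\frac12+\frac12[u_j,v_j]$ and $v_j$ anticommutes with $u_{j-1}$
and $v_{j-1}$, fact (a) gives
\begin{equation}\label{eq:shift}
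T\in\so(V),\qquad X=\widehat T-\tfrac12(r_0+\cdots+r_L).
\end{equation}
Write $T=D+N$ with $D$ diagonalizable, $N$ nilpotent and $DN=ND$. Both lie in
$\so(V)$. Let $V_{I,\mu}$ be the generalized eigenspace of $T|_{V_I}$ at
$\mu$. The form pairs it perfectly with $V_{I,-\mu}$, and it is orthogonal to
all the other such spaces. By \eqref{eq:T}, $V^-$ is $T$-stable and is the
direct sum of the spaces $V^-_{I,\mu}=V^-\cap V_{I,\mu}$, with
$\dim V^-_{I,\mu}=\#\{j\in I:r_j=\mu\}$.

We construct, one class at a time, a triple $(N,H,N')$ in $\so(V)$ that
commutes with $D$. At the same time we construct a decomposition
$V=\Lambda\oplus\Lambda'$ into isotropic subspaces stable under $D$ and $H$.

\emph{Case (i): $\rho\ne0$.} Complete $N$ to a triple on $V_{I,\rho}$, and let
this triple act on the dual space $V_{I,-\rho}$ by negative transposes. This
agrees with $N$ there because $N$ is skew. Put $V_{I,\rho}$ into $\Lambda$ and
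$V_{I,-\rho}$ into $\Lambda'$. By Proposition~\ref{prop:key} and (d), the
eigenvalues of $H$ on $V_{I,\rho}$ are the list (i). The part of $V^-$ left
outside $\Lambda$ is $V^-_{I,-\rho}$, of dimension $|C\cap E|$.

\emph{Case (ii): $\rho=0$ and $s=m$ is even.} Here $N^m=0$ on $V_{I,0}$. The
subspace $U=V^-_{I,0}$ is maximal isotropic in $V_{I,0}$. By \eqref{eq:rel1}
it is a cyclic module, hence a single Jordan block of the maximal size $m$. It
therefore has an $N$-stable complement $W$, and the form pairs $U$ perfectly
with $W$. Define $\theta:W\to U$ by $(\theta x,x')=\frac12(x,x')$ for
$x,x'\in W$. Since $N$ is skew, $\theta$ commutes with $N$. So
$U'=\{x-\theta x:x\in W\}$ is an $N$-stable complement of $U$, and it is
isotropic by the definition of $\theta$. Complete $N$ to a triple on $U$ and
extend it to the dual space $U'$ as before. Put $U$ into $\Lambda$ and $U'$
into $\Lambda'$. The eigenvalues of $H$ on $U$ are the list (ii), and no part
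of $V^-$ is left outside $\Lambda$.

\emph{Case (iii): $\rho=0$ and $s$ is odd.} Complete $N$ to a triple in
$\so(V_{I,0})$. The eigenvalues of $H$ are the exponents in $[s]+[2m-s]$, so
$0$ occurs exactly twice. Eigenspaces of $H$ are orthogonal unless their
eigenvalues are opposite. Hence the kernel of $H$ is a nondegenerate plane,
and it contains exactly two isotropic lines. The sum of the positive
eigenspaces and either line is maximal isotropic in $V_{I,0}$. By (b) the two
choices lie in different families. Put into $\Lambda$ the one in the family of
$V^-_{I,0}$, and put the negative eigenspaces and the other line into
$\Lambda'$. The eigenvalues of $H$ on this part of $\Lambda$ are the list
(iii), and its intersection with $V^-_{I,0}$ has even codimension.

Adding up the three cases, we find
\begin{equation}\label{eq:par}
\dim V^-/(V^-\cap\Lambda)\equiv|E|\pmod2 .
\end{equation}
Moreover $\Lambda$ has a basis $x_0,\ldots,x_L$ with $Dx_j=\rho_jx_j$ and
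$Hx_j=k_jx_j$, where $\rho_j=-r_j$ for $j\in E$ and $\rho_j=r_j$ otherwise.
Let $y_0,\ldots,y_L$ be the dual basis of $\Lambda'$. It has the opposite
eigenvalues. The commutator with $\frac12-y_jx_j=\frac12[x_j,y_j]$ multiplies
$x_j$ by $1$, $y_j$ by $-1$ and the other basis vectors by $0$. Hence
\[
\widehat D=\sum_j\rho_j\bigl(\tfrac12-y_jx_j\bigr),\qquad
\widehat H=\sum_jk_j\bigl(\tfrac12-y_jx_j\bigr).
\]
The operator $y_jx_j$ multiplies $y_R\Omega$ by $1_R(j)$, the indicator of
$j\in R$. By (b) and \eqref{eq:par}, the $y_R\Omega$ with $|R|\equiv|E|$
modulo $2$ form a basis of $\cF^+$. So $\widehat D$ is diagonalizable on
$\cF^+$. It commutes with the triple
$(\widehat N,\widehat H,\widehat{N'})$, and
$\widehat T=\widehat D+\widehat N$. Applying (d) to each eigenspace of
$\widehat D$, we obtain
\[
\chi\bigl(\widehat T|_{\cF^+}\bigr)
=\sum_{|R|\equiv|E|}\ \prod_{j=0}^L\bigl(t^{\rho_j}q^{k_j}\bigr)^{\frac12-1_R(j)}
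=\sum_{S\in\mathcal E}\ \prod_{j=0}^L\bigl(t^{r_j}q^{\kappa_j}\bigr)^{\frac12-1_S(j)},
\]
where $S=R\triangle E$. The theorem follows from \eqref{eq:shift} and
Lemma~\ref{lem:ferm}.
\end{proof}

In the cases of most interest the polynomial $w_I$ drops out of the answer.

\begin{cor}\label{cor:pos}
Suppose that $\beta_1,\ldots,\beta_L\ne0$ and that $r_i+r_j\ne0$ for all
$i<j$. This holds for instance if $\alpha,\beta_j>0$ and $\gamma_j\ge0$. Let
$\mu_1,\ldots,\mu_d$ be the distinct values among $r_0,\ldots,r_L$, with
multiplicities $m_1,\ldots,m_d$. Then
\[
\chi\bigl(M_L^{\rm loc}\bigr)=\sum_{n_1+\cdots+n_d\ \rm even}
t^{-n_1\mu_1-\cdots-n_d\mu_d}\ \prod_{i=1}^d\gauss{m_i}{n_i}.
\]
\end{cor}

\begin{proof}
There is one segment, and each class consists of the sites with one value
$\mu_i$. If $\mu_i=0$ the class has one element, and otherwise $s=0$. In both
cases its labels are the exponents in $[m_i]$, which are symmetric about $0$.
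Now apply \eqref{eq:gauss}.
\end{proof}

This covers $M_L$ for all positive rates. For example, at the point
$\alpha=1/2$, $\beta=1$ singled out in \cite{as} we get
$\chi(M_L)=\sum_{k\ \rm even}t^{-k}\gauss{L+1}{k}$. For pure annihilation the
number $s$ can be found at all complex rates.

\begin{cor}\label{cor:pure}
Let $\bs\gamma=0$, and consider a class in a segment whose first site is $a$.
If $\rho=0$, the class is $\{a\}$. If $\rho\ne0$, then $s=0$ when $r_a\ne0$,
and $s=\min(m_+,m_-)$ when $r_a=0$.
\end{cor}

\begin{proof}
Use the notation of the proof of Proposition~\ref{prop:key}, so that $a=0$ and
$r_j=\beta_j\ne0$ for $1\le j\le n$. This gives the first claim. For the
second we may assume that $m_+,m_-\ge1$, and hence $n\ge1$. For $1\le j<n$,
\[
z^2\,\frac{P_jQ_j}{G_j^2}=\frac{P_jQ_j}{G_{j-1}^2}-\frac{P_{j+1}Q_{j+1}}{G_j^2},
\]
and $z^2=r_0^2-P_1Q_1$. Summing gives $z\,w_I=2r_0^2-2P_nQ_n/G_{n-1}^2$. The
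polynomial $P_nQ_n$ vanishes at $\rho$ to order at least
$m-1\ge\min(m_+,m_-)\ge1$. Both cases follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:orig}]
The classes are $\{0\}$, $\{L\}$ and, if $L>1$, $\{1,\ldots,L-1\}$. So
$\kappa_0=\kappa_L=0$, and the other labels are the exponents in $[L-1]$. A
$k$-subset of $\{1,\ldots,L-1\}$ is completed to a member of $\mathcal E$ by
$\emptyset$ or $\{0,L\}$ if $k$ is even, and by $\{0\}$ or $\{L\}$ if $k$ is
odd. With \eqref{eq:gauss} this gives the formula. The top exponent in
$\gauss nk$ is $k(n-k)$, which gives the largest block. For $n\le3$ each
$\gauss nk$ is $[1]$ or $[n]$, so $\nu_n=n+1$. For $n\ge4$ each $\gauss nk$
contributes at least $1$ to $\nu_n$, and $\gauss n2$ contributes
$\lfloor n/2\rfloor\ge2$.
\end{proof}

\section{Jordan blocks in the generalized model}\label{sec:gen}

We now allow all $2^L+L$ parameters of \cite{as} to vary. One may ask whether
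some other specialization has as few eigenvectors as
Conjecture~\ref{conj:am} predicted. Define integers $c_h$ by
$\prod_{j=1}^L(1+x^j)=\sum_hc_hx^h$. These are the rank numbers of the poset
$M(L)$ studied in \cite{sta,pro}. The inequality below is an elementary
instance of the relation between posets and nilpotent matrices in \cite{ga}.

\begin{thm}\label{thm:bound}
Let $\ell_1,\ell_2,\ldots$ be the sizes of all the Jordan blocks of
$M_L(\bs\alpha,\bs\beta)$, for arbitrary complex $\bs\alpha$ and $\bs\beta$.
Then for every $k\ge1$
\[
\sum_i\min(\ell_i,k)\ \ge\ \max_{h\in\mathbb Z}\,(c_{h+1}+\cdots+c_{h+k}).
\]
Equality holds for all $k$ in the local model with $\alpha=0$, $\beta_j=2$ and
$\gamma_j=-1$. In particular, the least number of eigenvectors over all
complex specializations is $\max_hc_h$.
\end{thm}

\begin{proof}
Let $F_h$ be the span of the $\xi_S$ with $h(S)\le h$, so that
$\dim F_h/F_{h-1}=c_h$. By Lemma~\ref{lem:tri}, $\cL$ preserves each $F_h$ and
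acts diagonally on each $F_h/F_{h-1}$. The nilpotent part $\mathcal N$ of
$\cL$ is a polynomial in $\cL$. It therefore acts on $F_h/F_{h-1}$ by a map
that is both diagonal and nilpotent, hence zero. So
$\mathcal N^kF_{h+k}\subseteq F_h$, and
\[
\sum_i\min(\ell_i,k)=\dim\ker\mathcal N^k\ge\dim F_{h+k}-\dim F_h .
\]

At the stated point every $r_j$ is $0$. There is one class, with $m=L+1$.
Since $w_I'(0)=2$ we have $s=1$, and we may take $\kappa_j=2j$.
Theorem~\ref{thm:main} gives $\chi=\sum_hc_h\,q^{L(L+1)/2-2h}$. Exactly
$\min(\ell,k)$ of the exponents in $[\ell]$ lie between $1-k$ and $k$. Hence
$\sum_i\min(\ell_i,k)$ is a sum of $k$ consecutive numbers $c_h$, and equality
follows.
\end{proof}

Since $\max_hc_h\ge2^L/\bigl(\binom{L+1}2+1\bigr)$, every specialization has
exponentially many eigenvectors, and more than $2L$ of them once $L\ge11$.

We do not give a formula for the Jordan form at arbitrary $\bs\alpha$. The
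next proposition shows that such a formula would have to compute the rank of
an arbitrary real matrix, even for nonnegative rates.

\begin{prop}\label{prop:univ}
Let $Y$ be a real $n\times n$ matrix and let $L=4n$. There is a Markov matrix
$M_L(\bs\alpha,\bs\beta)$, with all $\beta_j=1$ and $\alpha_{\bs c}>0$ for
$\bs c\ne\bs0$, that has an eigenvalue of multiplicity $2n$ with exactly
$2n-\rank Y$ eigenvectors. It can be chosen so that its characteristic
polynomial depends only on the multiset of entries of $Y$.
\end{prop}

\begin{proof}
Take all $\beta_j=1$. The $\xi_S$ are the characters of $\B^L$, so the numbers
$d_S$ in \eqref{eq:tri} can be prescribed freely, by putting
\begin{equation}\label{eq:inv}
\alpha_{\bs c}=2^{-L}\sum_{S\in\mathcal E}\bigl(d_S+|S\setminus\{0\}|\bigr)\,\xi_S(\bs c).
\end{equation}
Let $S^0=\{2,4,\ldots,2n\}\cup\{2n+1,2n+3,\ldots,4n-1\}$. For $1\le i,j\le n$,
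obtain $S_i^-$ from $S^0$ by lowering its $i$-th element by $1$, obtain
$S_j^+$ by raising its $(n+j)$-th element by $1$, and obtain $S_{ij}$ by doing
both. Let $y=1+\max|Y_{ij}|$ and prescribe
\[
d_{S_i^-}=d_{S_j^+}=0,\qquad d_{S^0}=-\frac1y,\qquad
d_{S_{ij}}=-\frac1{Y_{ij}-y},\qquad d_\emptyset=\omega,
\]
with $d_S=1$ for all other $S$. By \eqref{eq:inv} all $\alpha_{\bs c}$ are
positive once $\omega>0$ is large enough. The required size of $\omega$ can be
bounded in terms of the multiset of entries of $Y$. The eigenvalue $0$ has
multiplicity $2n$.

Write $S\to S'$ if $S'=S\triangle\{p-1,p\}$ for some $p\in S\setminus\{0\}$.
A function $\sum f_S\xi_S$ lies in $\ker\cL$ exactly when
$d_{S'}f_{S'}+\sum_{S\to S'}f_S=0$ for all $S'$. Solve these equations in
order of decreasing height. The coefficients at the $S_j^+$ and the $S_i^-$
are free, and they determine all the others. The equations at the $S_j^+$ hold
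automatically, because all coefficients of greater height vanish. So the only
constraints are the equations at the $S_i^-$.

An arrow lowers the height by an odd amount and never increases the
cardinality. A path from $S_j^+$ to $S_i^-$ therefore has two arrows, each of
which lowers one element by $1$. Such a step preserves the order of the
elements, so the only two paths pass through $S^0$ and through $S_{ij}$. The
constraint at $S_i^-$ is thus
\[
0=\sum_j\Bigl(-\frac1{d_{S^0}}-\frac1{d_{S_{ij}}}\Bigr)f_{S_j^+}
=\sum_jY_{ij}\,f_{S_j^+},
\]
and $\dim\ker\cL=2n-\rank Y$. Finally, all column sums equal $\omega$.
Subtracting $\omega$ from $\alpha_{\bs0}$ shifts the matrix by a scalar and
makes it a Markov matrix.
\end{proof}

For instance,
$\left[\begin{smallmatrix}1&2\\2&4\end{smallmatrix}\right]$ and
$\left[\begin{smallmatrix}1&2\\4&2\end{smallmatrix}\right]$ give two Markov
matrices with $L=8$ that have the same characteristic polynomial and different
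Jordan forms.

\section{Concluding remarks}

We have found the Jordan form of the annihilation process and of its local
extension at all values of the rates. This settles Conjecture~\ref{conj:am} in
the negative. We have not treated the case of \cite{am} in which annihilation
and hopping have different rates, where Lemma~\ref{lem:tri} no longer applies.

The Jordan form also determines the partition function. For the generalized
model, \cite{as} gives a product of $2^L-1$ linear factors, and most of them
disappear under specialization. The factors that survive in the local model
are those along which the stationary state joins a Jordan block of size two.
For the annihilation process itself, partition functions were obtained with
transfer matrices in \cite{am,st}.

\begin{thm}\label{thm:Z}
If $\alpha$, the $\beta_j$ and the $\gamma_j$ are indeterminates, the
partition function of the local model is
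\[
Z=\prod_{0\le i<j\le L}(r_i+r_j).
\]
The same formula holds for the model with $\alpha=0$, where $r_0=0$. Hence
Conjecture~\ref{conj:ay} is true.
\end{thm}

\begin{proof}
Use the $r_j$ and $\beta_j$ as independent coordinates, omitting $r_0$ in the
second case. Let $\pi_S$ be the stationary expectation of $\xi_S$. The $\pi_S$
and the stationary probabilities are related by an invertible constant matrix,
so they have the same least common denominator $Z$. By Lemma~\ref{lem:tri},
$\pi_\emptyset=1$ and
\begin{equation}\label{eq:stat}
r(S)\,\pi_S=\sum_{j\in S\setminus\{0\}}\beta_j\,\pi_{S\triangle\{j-1,j\}}
\qquad(S\ne\emptyset).
\end{equation}
In both cases the linear forms $r(S)$ with $S\ne\emptyset$ are nonzero and
pairwise non-proportional. By induction on the height, the denominator of
$\pi_S$ divides the product of $r(S)$ and the $r(S')$ with $0<h(S')<h(S)$. So
$Z$ is a product of distinct forms $r(S)$.

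Fix $S\ne\emptyset$ and let $\Phi$ be the right side of \eqref{eq:stat}. It
has no pole along the hyperplane $r(S)=0$. If $\Phi$ does not vanish
identically there, then $\pi_S$ has a pole along the hyperplane. If it does
vanish, then $\pi_S$ has no such pole, and by \eqref{eq:stat} neither has any
other $\pi_{S'}$.

At a generic point of the hyperplane, $0$ is a double eigenvalue, coming from
$\emptyset$ and $S$. A solution of \eqref{eq:stat} at that point, with
$\pi_\emptyset$ now arbitrary, is determined by $\pi_\emptyset$ and $\pi_S$.
These are subject to the single condition $\Phi\,\pi_\emptyset=0$. The
solutions correspond to the null vectors of $M_L^{\rm loc}$. Therefore $r(S)$
divides $Z$ exactly when the coefficient of $t^0$ in the Jordan character is
$[2]$ at a generic point of the hyperplane. At such a point there is a single
segment, and we apply Theorem~\ref{thm:main}.
\begin{enumerate}
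\item Let $|S|\ge4$. The form $r(S)$ involves at least three coordinates, so
the $r_j^2$ are generically distinct. All labels are $0$, the matrix is
diagonalizable, and $r(S)$ does not divide $Z$.
\item Let $S=\{i,j\}$, where neither $r_i$ nor $r_j$ is identically zero. The
only class with more than one element is $S$, and it has $\rho\ne0$. With the
$r$'s fixed, $w_I(z)\to2z$ as all the $\beta$'s tend to infinity. So
generically $w_I(\rho)\ne0$ and $s=0$. Exactly one of $i,j$ lies in $E$, so
$\kappa_i=\kappa_j=\pm1$. The coefficient of $t^0$ is $q+q^{-1}=[2]$.
\item Let $S=\{0,j\}$ in the model with $\alpha=0$. The only class with more
than one element is $S$, and it has $\rho=0$. Since $r_0=0$ we have
$w_I'(0)=2$, so $s=1$ and the labels are $0$ and $2$. The coefficient of $t^0$
is again $[2]$.
\end{enumerate}
Thus $r(S)$ divides $Z$ if and only if $|S|=2$.
\end{proof}

\end{document}
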